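\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Sph}{S^{N-1}(\sqrt N)}
\newcommand{\on}{{\otimes N}}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Entropy and chaos without a local limit theorem]
{Entropy and chaos in the Kac model without a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlen, Carvalho, Le Roux, Loss and Villani proved that the entropy production of Kac's walk can be an arbitrarily small fraction of the entropy along chaotic families, and that tensor products conditioned to the energy sphere are entropically chaotic. Their proofs rest on a local central limit theorem. We prove both results using only the law of large numbers and basic properties of relative entropy. The first follows from the fact that radial projection commutes with collisions. The second follows from a crude lower bound on a normalizing constant, and comes out with a weaker hypothesis and a stronger conclusion.
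\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Where the problem comes from}

In 1956, Kac \cite{Kac} proposed to study the Boltzmann equation through a random walk of $N$ colliding particles, hoping for rates of equilibration that are uniform in $N$. For the spectral gap, this hope was confirmed by Janvresse \cite{J} and by Carlen, Carvalho and Loss \cite{CCL}. The quantity that scales correctly with $N$, however, is the entropy.

Its study was taken up by Carlen, Carvalho, Le Roux, Loss and Villani \cite{CCLLV}. Their paper has two principal results: entropy production can be arbitrarily slow on chaotic data (their Theorem~3), and conditioned tensor products are entropically chaotic (their Theorem~9). They deduce the first from the second, and the second from a local central limit theorem. Here we prove each of the two in about a page, and neither proof uses the other theorem.

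\subsection{The Kac walk and chaos}

Let $\sigma^N$ be the uniform probability measure on the sphere $\Sph\subset\R^N$, $N\ge2$. A {\bf collision} $R=R_{i,j,\theta}$ is the rotation by the angle $\theta$ in the $(v_i,v_j)$ plane. Write $\E_R$ for the average over a uniform pair $i<j$ and a uniform angle. The {\bf Kac walk} has generator
\[ L_NF=N\,(\E_R\,F\circ R-F). \]

We identify probability densities on $\R^k$ with the corresponding measures. Let $M_a$ be the centered Gaussian density of variance $a$, and let $\gamma=M_1$. We write $T_\#\mu$ for the image of $\mu$ under a map $T$, and $P_k\mu$ for the marginal on the first $k$ variables. The relative entropy is $H(\mu|\nu)=\int\log(\dd\mu/\dd\nu)\,\dd\mu\in[0,\infty]$, with the value $+\infty$ unless $\mu\ll\nu$.

\begin{Def}[chaos and entropic chaos \cite{Kac,CCLLV}]
A sequence of symmetric probability measures $\mu^N$ on $\Sph$ is {\bf $f$-chaotic} if $P_k\mu^N\to f^{\otimes k}$ weakly for every $k$. It is {\bf entropically $f$-chaotic} if also $H(\mu^N|\sigma^N)/N\to H(f|\gamma)$.
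\end{Def}

We use the following textbook facts (see for instance \cite{PW}), and no other results about entropy.

\begin{itemize}
\item[(E1)] \emph{Data processing.} For measurable $T$, $H(T_\#\mu|T_\#\nu)\le H(\mu|\nu)$.
\item[(E2)] \emph{Superadditivity.} If $\mu$ has marginals $\mu_1,\dots,\mu_m$, then
$H(\mu|\nu_1\otimes\dots\otimes\nu_m)\ge\sum_i H(\mu_i|\nu_i)$,
with equality when $\mu$ is their product.
\item[(E3)] \emph{Duality.} For $\varphi\in L^1(\mu)$, $H(\mu|\nu)\ge\int\varphi\,\dd\mu-\log\int e^\varphi\,\dd\nu$. The supremum over bounded continuous $\varphi$ equals $H(\mu|\nu)$, so $H(\cdot|\nu)$ is weakly lower semicontinuous.
\item[(E4)] \emph{Pinsker's inequality.} $\|\mu-\nu\|_{TV}^2\le2H(\mu|\nu)$.
\end{itemize}

\subsection{Entropy production}

For a probability density $F$ with respect to $\sigma^N$, the entropy and the entropy production are
\[ H_N(F)=H(F\sigma^N|\sigma^N),\qquad D_N(F)=-\int\log F\;L_NF\,\dd\sigma^N . \]
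Let $\Gamma_N$ be the infimum of $D_N(F)/H_N(F)$ over all $F$ with $0<H_N(F)<\infty$. A lower bound on $\Gamma_N$ independent of $N$ would give the uniform rate that Kac sought. There is none, even if one admits only chaotic data.

\begin{Thm}[slow entropy production {\cite[Theorem 3]{CCLLV}}]\label{slow}
For every $c>0$ there are a smooth bounded probability density $f$ on $\R$, with mean $0$, variance $1$ and moments of all orders, and an $f$-chaotic family $F^N\sigma^N$ such that
\[ \limsup_{N\to\infty}\frac{D_N(F^N)}{H_N(F^N)}\le c. \]
\end{Thm}

In \cite{CCLLV}, $F^N$ is a tensor product conditioned to the sphere, and the limits of $H_N/N$ and $D_N/N$ are computed from sharp asymptotics of the normalizing constant. Einav \cite{E1} let $f$ vary with $N$, proved a local limit theorem for that situation, and obtained $\Gamma_N=O(N^{-\eta})$ for every $\eta<1$. Recently Gao, Wang and Xia \cite{GWX} showed that the lower bound $\Gamma_N\ge2/(N-1)$ from Villani's work \cite{V} is an equality. They keep $N$ fixed and put almost all the energy on one particle, so their result does not contain Theorem~\ref{slow}.

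Our proof starts from the remark that only an upper bound on $D_N$ is needed. Such a bound is immediate if the tensor product is carried to the sphere by the {\bf radial projection}
\[ \Pi(x)=\sqrt N\,x/|x|. \]
Indeed, $D_N/N$ is the average relative entropy between a law and its image under a collision. Since $\Pi$ commutes with collisions, (E1) shows that \emph{projecting can only lower the entropy production}. What remains is an estimate for two particles. The same estimate gives a short proof of the upper bound in \cite{GWX}.

\subsection{Conditioned tensor products}

Given a bounded probability density $f$ on $\R$, the {\bf conditioned tensor product} is
\[ \nu^N=\frac{f^\on\,\sigma^N}{\int f^\on\,\dd\sigma^N}. \]

\begin{Thm}[entropic chaos near a conditioned product]\label{chaos}
Let $f$ be a bounded probability density on $\R$ with $\int v^2f(v)\,\dd v=1$. Then $\nu^N$ is well defined for large $N$. Let $\mu^N$ be symmetric probability measures on $\Sph$ such that
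\begin{equation}\label{H}
H(\mu^N|\nu^N)=o(N),
\end{equation}
for example $\mu^N=\nu^N$. Then $\mu^N$ is entropically $f$-chaotic, and
\begin{equation}\label{marg}
\lim_{N\to\infty}H(P_k\mu^N|f^{\otimes k})=0\qquad\text{for every }k.
\end{equation}
\end{Thm}

This contains \cite[Theorem 9]{CCLLV}, where a fourth moment is assumed and \eqref{marg} is obtained only for $\mu^N=\nu^N$. Whether \eqref{H} implies \eqref{marg} is the first question in Open Problem~11 of that paper, so the answer is yes. Hauray and Mischler \cite{HM} obtained \eqref{marg} from other hypotheses, including a bound on the Fisher information. Carrapatoso and Einav \cite{CE} replaced the fourth moment by power-law tail asymptotics. Both papers treat $\nu^N$ with local limit theorems.

We avoid these by discarding two particles. The law of the other $N-2$ under $\nu^N$ is at most $e^{o(N)}f^{\otimes(N-2)}$, and superadditivity turns this crude bound into \eqref{marg}.

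\subsection{Remarks on sources}

The mixture of two Maxwellians used for Theorem~\ref{slow} is that of \cite{CCLLV}, where the idea is credited to Bobylev and Cercignani \cite{BC}. Our two-particle estimate is a variant of the computation in \cite{CCLLV}.

Radially projected products were studied by Cortez and Tossounian \cite{CT}, who proved Proposition~\ref{proj} below and gave a simpler proof of \cite[Theorem 12]{CCLLV}. Attaching a Gaussian radius to a measure on the sphere is also a known device; compare \cite{E2,CT}. Thus nothing in Section~\ref{secsemi} is claimed as new, and its proofs are included for completeness. Deriving a conditional limit theorem from superadditivity is an idea of Csisz\'ar \cite{Cs}.

The steps that are new, as far as we know, are the use of projection to bound $D_N$, and the treatment of conditioned products in Sections~\ref{secnorm} and~\ref{secmarg}. We do not reprove the sharp asymptotics of the normalizing constant \cite[Theorem 4]{CCLLV}, since we never need them.

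\subsection{Organization of the paper}

Section~\ref{secsemi} gives the lower bound on the entropy that both theorems use. Sections~\ref{secnorm} and~\ref{secmarg} prove Theorem~\ref{chaos}. Section~\ref{secprod} proves Theorem~\ref{slow}, and can be read directly after Section~\ref{secsemi}.

\section{Semi-extensivity of the entropy}\label{secsemi}

Let $G$ have law $\gamma^\on$, and put $\rho_N=|G|/\sqrt N$. By rotation invariance, $\Pi(G)$ has law $\sigma^N$ and is independent of $\rho_N$. By the law of large numbers, $\rho_N\to1$ in probability.

\begin{Lem}[Gaussian radius]\label{lift}
Let $V$ have a symmetric law $\mu^N$ on $\Sph$ and be independent of $\rho_N$. Then
\begin{equation}\label{eqlift}
H(\mu^N|\sigma^N)\ge N\,H\bigl(\law(\rho_NV_1)\,\big|\,\gamma\bigr).
\end{equation}
Hence, if $P_1\mu^N\to\mu$ weakly, then $\liminf_N H(\mu^N|\sigma^N)/N\ge H(\mu|\gamma)$.
\end{Lem}

\begin{proof}
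The map $(\rho,v)\mapsto\rho v$ sends $\law(\rho_N)\otimes\mu^N$ to $\law(\rho_NV)$, and sends $\law(\rho_N)\otimes\sigma^N$ to $\gamma^\on$. By (E1) and (E2),
\[ H(\mu^N|\sigma^N)\ge H\bigl(\law(\rho_NV)\,\big|\,\gamma^\on\bigr)\ge N\,H\bigl(\law(\rho_NV_1)\,\big|\,\gamma\bigr). \]
If $P_1\mu^N\to\mu$, then $\rho_NV_1$ converges in law to $\mu$, and (E3) applies.
\end{proof}

\begin{Prop}[projected products \cite{CT}]\label{proj}
If $f$ is a probability density with $\int v^2f(v)\,\dd v=1$, then $\Pi_\#f^\on$ is entropically $f$-chaotic.
\end{Prop}

\begin{proof}
Let $X_1,X_2,\dots$ be independent with law $f$, and let $X=(X_1,\dots,X_N)$. Almost surely $|X|^2/N\to1$, so the first $k$ coordinates of $\Pi(X)$ tend to $(X_1,\dots,X_k)$. This is chaos. By (E1) and (E2), $H(\Pi_\#f^\on|\sigma^N)\le N H(f|\gamma)$, and Lemma~\ref{lift} gives the matching lower limit.
\end{proof}

These two statements contain Theorems 12 and 10 of \cite{CCLLV}, respectively.

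\section{Asymptotics of the normalizing constant}\label{secnorm}

Fix $f$ as in Theorem~\ref{chaos}, and let $X_1,X_2,\dots$ be independent with law $f$. For $u>0$, let $\lambda^n_u$ be the uniform measure on $S^{n-1}(\sqrt u)$ with total mass $\frac12|S^{n-1}|u^{n/2-1}$. For $u\le0$ put $\lambda^n_u=0$. In physicists' notation, $\lambda_u^n=\delta(|x|^2-u)\,\dd x$. The usual formula for slicing a sphere reads
\begin{equation}\label{slice}
\lambda^{m+n}_u(\dd y\,\dd z)=\dd y\;\lambda^n_{u-|y|^2}(\dd z),\qquad y\in\R^m,\ z\in\R^n .
\end{equation}
Define
\[ s_n(u)=\int f^{\otimes n}\,\dd\lambda^n_u,\qquad\text{so that}\qquad \nu^N=\frac{f^\on\lambda^N_N}{s_N(N)} . \]
By polar coordinates, $s_n$ is a density of $X_1^2+\dots+X_n^2$. By \eqref{slice}, $s_{m+n}=s_m*s_n$ at every point. Since $\lambda^2_u$ has mass at most $\pi$,
\[ s_2\le K:=\pi\,(\sup f)^2 . \]
So for $n\ge3$, the function $s_n=s_{n-2}*s_2$ is continuous and bounded by $K$.

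\begin{Lem}[the normalization is subexponential]\label{norm}
As $N\to\infty$, $\log s_N(N)=o(N)$. In particular, $s_N(N)>0$ for large $N$.
\end{Lem}

\begin{proof}
Only a lower bound is needed. Let $t_n(x)=s_n(n+x)$, which is the density of the centered sum $T_n=\sum_{i\le n}(X_i^2-1)$.

The density $t_3$ is continuous and has mean zero. It is therefore positive at two rational points $p/d$ and $-q/d$, where $p,q,d$ are positive integers. If two continuous densities are positive at $x$ and at $y$ respectively, their convolution is positive at $x+y$. Adding $q$ copies of $p/d$ and $p$ copies of $-q/d$, we get $t_r(0)>0$ for $r=3(p+q)$. Choose $\eta\in(0,1)$ with $t_r\ge\eta$ on $[-2\eta,2\eta]$.

Let $j\ge2$ and $|x|\le j\eta$. With $z_0=0$ and $z_j=x$,
\[ t_{jr}(x)=\int\prod_{i=1}^j t_r(z_i-z_{i-1})\,\dd z_1\cdots\dd z_{j-1}\ \ge\ \eta^j\cdot\eta^{j-1}\ \ge\ \eta^{2j}, \]
because every increment lies in $[-2\eta,2\eta]$ on the box where $|z_i-ix/j|\le\eta/2$ for all $i$.

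Now fix $0<\varepsilon<1/r$ and take $j=\lfloor\varepsilon N\rfloor$. Then
\[ s_N(N)=t_N(0)=\E\,t_{jr}(-T_{N-jr})\ge\eta^{2j}\,\mathbb P\bigl(|T_{N-jr}|\le j\eta\bigr). \]
The probability tends to $1$ by the law of large numbers. So $\liminf_N N^{-1}\log s_N(N)\ge2\varepsilon\log\eta$, and we let $\varepsilon\to0$.
\end{proof}

\section{From the marginals to the entropy}\label{secmarg}

\begin{proof}[Proof of Theorem~\ref{chaos}]
By Lemma~\ref{norm}, $\nu^N$ is well defined for large $N$. Put $n=N-2$. By \eqref{slice}, the density of $P_n\nu^N$ is
\[ f^{\otimes n}(y)\,\frac{s_2(N-|y|^2)}{s_N(N)}\ \le\ \frac K{s_N(N)}\,f^{\otimes n}(y). \]
Cut the first $n$ variables into blocks of length $k$, ignoring any remainder. Symmetry, (E1) and (E2) give the first inequality below, and the bound on the density gives the second:
\[ \Bigl\lfloor\frac nk\Bigr\rfloor H(P_k\mu^N|f^{\otimes k})\le H(P_n\mu^N|f^{\otimes n})\le H(P_n\mu^N|P_n\nu^N)+\log\frac K{s_N(N)} . \]
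The right side is $o(N)$, by (E1), \eqref{H} and Lemma~\ref{norm}. This proves \eqref{marg}. By (E4), $P_k\mu^N\to f^{\otimes k}$ in total variation, so $\mu^N$ is $f$-chaotic.

It remains to find the limit of the entropy. Let $s^\gamma_N$ be the function $s_N$ for the density $\gamma$. On the sphere, $\gamma^\on$ equals the constant $e^{-N\kappa}$, where
\[ \kappa=\tfrac12(1+\log2\pi)=-\int f\log\gamma . \]
Hence $\sigma^N=e^{-N\kappa}\lambda^N_N/s^\gamma_N(N)$, and
\[ \log\frac{\dd\nu^N}{\dd\sigma^N}=\sum_{i=1}^N\log f(v_i)+N\kappa+\log\frac{s_N^\gamma(N)}{s_N(N)} . \]
This function is bounded above, and its last term is $o(N)$ by Lemma~\ref{norm} applied to $f$ and to $\gamma$. Integrate it against $\mu^N$, add $H(\mu^N|\nu^N)=o(N)$, and use symmetry:
\[ \frac1N H(\mu^N|\sigma^N)=\int\log f\;\dd(P_1\mu^N)+\kappa+o(1). \]
For each $A>0$, the function $\max(\log f,-A)$ is bounded. Convergence in total variation therefore gives
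\[ \limsup_{N\to\infty}\frac1N H(\mu^N|\sigma^N)\le\int f\max(\log f,-A)+\kappa . \]
As $A\to\infty$, the right side decreases to $H(f|\gamma)$. Lemma~\ref{lift} gives the matching lower limit.
\end{proof}

\section{Entropy production bounds}\label{secprod}

\subsection{Slow chaotic families}

The following bound holds for each $N$, with no error term.

\begin{Prop}[entropy production of a projected mixture]\label{prod}
Let $0<a<b$, $0<\delta<1$ and $f=(1-\delta)M_a+\delta M_b$. Then $\Pi_\#f^\on$ has a density $F^N$ with respect to $\sigma^N$, bounded above and away from zero, and
\begin{equation}\label{eqprod}
D_N(F^N)\le N\,\delta(1-\delta)\,\log\frac b{a\,\delta^4}.
\end{equation}
\end{Prop}

\begin{proof}
We have $\delta M_b\le f\le\sqrt{b/a}\,M_b$ and $\Pi_\#M_b^\on=\sigma^N$. So $F=F^N$ exists and satisfies $\delta^N\le F\le(b/a)^{N/2}$. Put $\mu=F\sigma^N$. Since $\sigma^N$ is rotation invariant,
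\[ D_N(F)=N\,\E_R\int F\,\bigl(\log F-\log F\circ R^{-1}\bigr)\,\dd\sigma^N=N\,\E_R\,H(\mu|R_\#\mu). \]
Since $R\circ\Pi=\Pi\circ R$, (E1) and (E2) give
\[ H(\mu|R_\#\mu)=H\bigl(\Pi_\#f^\on\,\big|\,\Pi_\#R_\#f^\on\bigr)\le H\bigl(f^\on\,\big|\,R_\#f^\on\bigr)=H(g|g\circ r), \]
where $g=f\otimes f$ and $r$ is a rotation of $\R^2$.

Now $H(g|g\circ r)=\int g\,\psi$, where $\psi=\log g-\log g\circ r$ grows at most quadratically. Expand
\[ g=(1-\delta)^2M_a^{\otimes2}+\delta^2M_b^{\otimes2}+\delta(1-\delta)\,(M_a\otimes M_b+M_b\otimes M_a). \]
The first two terms are rotation invariant, so they integrate $\psi$ to zero. Let $m$ be $M_a\otimes M_b$ or $M_b\otimes M_a$. We have $\int m\log g\le\int m\log m$, because $H(m|g)\ge0$. We also have $g\circ r\ge\delta^2M_b^{\otimes2}$. Therefore
\[ \int m\,\psi\le\int m\log\frac m{\delta^2M_b^{\otimes2}}=H(M_a|M_b)+2\log\frac1\delta\le\frac12\log\frac b{a\,\delta^4}, \]
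as $H(M_a|M_b)=\frac12\bigl(\log\frac ba+\frac ab-1\bigr)$. Adding the two cross terms gives \eqref{eqprod}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow}]
For $0<\delta<1/2$, take $a=1/(2(1-\delta))$ and $b=1/(2\delta)$, and call the mixture $f_\delta$. It is smooth, bounded and even, with variance $1$ and moments of all orders. Let $F^N\sigma^N=\Pi_\#f_\delta^\on$. By Proposition~\ref{proj}, this family is $f_\delta$-chaotic and $H_N(F^N)/N\to H(f_\delta|\gamma)$. Since $b/a\le1/\delta$, \eqref{eqprod} gives
\[ \limsup_{N\to\infty}\frac{D_N(F^N)}{H_N(F^N)}\le\frac{5\delta\log(1/\delta)}{H(f_\delta|\gamma)} . \]
As $\delta\to0$, the numerator tends to $0$. Meanwhile $f_\delta\to M_{1/2}$ weakly, so (E3) gives $\liminf_{\delta\to0}H(f_\delta|\gamma)\ge H(M_{1/2}|\gamma)>0$. The bound is thus below $c$ for small $\delta$.
\end{proof}

\subsection{The sharp constant}

This subsection is not needed for the two theorems. It shows that \eqref{eqlift} and \eqref{eqprod} also recover the main result of \cite{GWX}. The limits are taken in the order used there for conditioned mixtures.

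\begin{Prop}[the upper bound of Gao, Wang and Xia]
For every $N\ge2$, $\Gamma_N\le2/(N-1)$.
\end{Prop}

\begin{proof}
Take $a=1$ and $b=e^{2\ell}$ in Proposition~\ref{prod}. Below, $O(1)$ denotes a quantity bounded as $\ell\to\infty$ with the other parameters fixed. By \eqref{eqprod},
\[ D_N(F^N)\le2N\delta(1-\delta)\,\ell+O(1). \]
Realize $f^\on$ as the law of $X=(e^{\ell B_i}Z_i)_{i\le N}$, where the $B_i$ are Bernoulli$(\delta)$ and the $Z_i$ are standard Gaussian, all independent of each other and of $G$. The variable in \eqref{eqlift} is then $Y=|G|\,X_1/|X|$. Since $\log|X|\ge\ell\max_iB_i+\log\min_i|Z_i|$,
\[ -\E\log|Y|\ge\bigl(1-(1-\delta)^N-\delta\bigr)\,\ell-O(1). \]
Fix $0<s<1$, so that $|y|^{-s}$ is $\gamma$-integrable. By \eqref{eqlift} and (E3) with $\varphi(y)=-s\log|y|$,
\[ H_N(F^N)\ge sN(1-\delta)\bigl(1-(1-\delta)^{N-1}\bigr)\,\ell-O(1). \]
Letting $\ell\to\infty$ gives
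\[ \Gamma_N\le\frac{2\delta}{s\,\bigl(1-(1-\delta)^{N-1}\bigr)} . \]
Finally let $s\to1$ and $\delta\to0$.
\end{proof}

\end{document}
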